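\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\An}{\mathbb A}
\newcommand{\Di}{\mathbb D}
\newcommand{\sC}{\mathbf C}
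\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}

\title[On the iBNAW condition]{On the inductive blockwise Navarro--Alperin
weight condition for classical and sporadic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang has shown that the finite simple groups of types $\mathsf B$ and
$\mathsf C$ and the sporadic groups satisfy the inductive blockwise Alperin
weight condition. We strengthen this theorem by taking Galois automorphisms
into account. At the prime $2$, all these groups satisfy the full inductive
blockwise Navarro--Alperin weight condition, as do the alternating groups
and the groups of types $\mathsf D_n$ ($n\geq5$) and ${}^2\mathsf D_n$
($n\geq4$). At an odd prime $\ell$, the groups in Zhang's theorem satisfy
the condition for the Galois automorphisms of order prime to
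$|\Out(S)|_{\ell'}$. The main tool is an equality of fixed point numbers,
valid for all finite groups, which we prove by counting Frobenius-periodic
covers of the $\ell$-adic multiplicative group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\ell$ be a prime. The Galois group $\cH$
of a finite splitting field of characteristic $\ell$ permutes the
irreducible Brauer characters of $G$ and the conjugacy classes of its
weights. Navarro's refinement of Alperin's weight conjecture \cite{Al87}
asks for a block-preserving bijection between these sets that commutes with
$\Aut(G)\times\cH$. Feng, Fu, and Zhou \cite{FFZ} reduced it to the
inductive blockwise Navarro--Alperin weight condition (\emph{iBNAW
condition}) on simple groups. This condition can be imposed relative to any
subgroup $\cH_0\leq\cH$. For $\cH_0=1$ it is Sp\"ath's inductive blockwise
Alperin weight condition \cite{Sp}, which Zhang \cite[Theorem~1.1]{Z}
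established for types $\mathsf B$ and $\mathsf C$ and for the sporadic
groups. We prove the following strengthening of Zhang's theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a nonabelian finite simple group that is sporadic or of type
$\mathsf B$ or $\mathsf C$, and let $\ell$ be a prime divisor of $|S|$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\ell=2$, then $S$ satisfies the iBNAW condition at $\ell$.
\item If $\ell$ is odd, then $S$ satisfies the inductive condition relative
to every subgroup $\cH_0\leq\cH$ of order prime to $|\Out(S)|_{\ell'}$.
\end{enumerate}
Part~\textup{(a)} also holds for the simple alternating groups and for the
simple groups of types $\mathsf D_n$ with $n\geq5$ and ${}^2\mathsf D_n$
with $n\geq4$.
\end{theorem}

The sporadic and alternating cases of part~(a) are instances of the next
result. It also covers, for example, $E_7(q)$ and $E_8(q)$ at the prime $2$
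when $q$ is prime.

\begin{theorem}\label{thm:lgroup}
A nonabelian finite simple group whose outer automorphism group is an
$\ell$-group satisfies the iBNAW condition at $\ell$.
\end{theorem}

The iBNAW condition is known for groups of Lie type in their defining
characteristic and for simple groups whose Sylow $\ell$-subgroups and outer
automorphism group are cyclic \cite[Theorem~1.6 and Section~9]{FFZ}, and
for $G_2(q)$ with $q\geq5$ \cite{G2}. Zhou \cite{Zh} considers the version
without blocks for the Suzuki and Ree groups. One expects the condition to
hold for all simple groups at all primes. We do not prove this. In
particular, we cannot remove the restriction on $\cH_0$ in
Theorem~\ref{thm:main}(b); see Remark~\ref{rem:limit}.

The numerical blockwise Alperin weight conjecture is proved for all finite
groups in a recent preprint of OpenAI \cite{OAI}, which does not treat
automorphisms or Galois action. We need a version that includes both
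(Theorem~\ref{thm:fixed}). We do not use the theorem of \cite{OAI}, but we
take our strategy from that paper. There, the alternating sums of Kn\"orr
and Robinson \cite{KR} are written as $\ell$-adic limits of numbers of
covers of a genus one curve with $\ell$-singular inertia. The branch points
are generic and cyclically permuted, and derivations of the base field
force a normal $\ell$-subgroup in the monodromy. To bring in a Galois
automorphism, we replace the genus one curve by the multiplicative group
modulo a semilinear translation. This quotient is not an algebraic curve,
and we replace the genus estimates of \cite{OAI} by two local lemmas based
on the work of Kedlaya and Xiao \cite{KX}.

For classical groups at the prime $2$, we decompose Brauer characters and
weights according to the eigenvalues of the semisimple label of a block.
Such decompositions go back to An \cite{An} and to Feng, Li, and Zhang
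\cite{FLZ}. Theorem~\ref{thm:fixed} allows us to compare the factors, and
to control the Galois action on extensions of weight characters, without
classifying radical $2$-subgroups. Zhang's theorem, and the Brauer
$A(\infty)$ condition of Feng and Wu \cite{FW}, are used only in
Theorem~\ref{thm:main}(b), for fields of odd square order.

The reduction theorem of \cite{FFZ} now yields the following.

\begin{corollary}\label{cor:reduction}
Let $G$ be a finite group. Suppose that each nonabelian simple section of
$G$ is listed in Theorem~\ref{thm:main} or has an outer automorphism group
of $2$-power order. Then the inductive blockwise Navarro--Alperin weight
conjecture \cite[Conjecture~1.3]{FFZ} holds for $G$ at the prime $2$.
\end{corollary}

\section{Preliminaries}

We fix an $\ell$-modular system $(\K,\cO,k)$, with $\K$ finite over
$\mathbb Q_\ell$ and large enough for all groups and factor sets that
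occur. Put $\cH=\Gal(k/\F_\ell)$. The group denoted by this letter in
\cite{FFZ} acts through this cyclic quotient. We regard the character
$\psi$ of a weight $(Q,\psi)$ of $G$ as a Brauer character of $N_G(Q)$.
For a central idempotent $e$ of $kG$, let $\IBr(G,e)$ be the set of
irreducible Brauer characters on which $e$ acts as the identity. Let
$\Alp(G,e)$ be the set of classes of weights $(Q,\psi)$ on which $\Br_Q(e)$
acts as the identity. Blocks are identified with their idempotents. A map
is \emph{natural} if it commutes with group isomorphisms and with $\cH$.
Recall that two finite sets with an action of a finite group are isomorphic
if each subgroup has the same number of fixed points on both.

Let $G\lhd A$ and $\cH_0\leq\cH$. Suppose that $\theta\in\IBr(G)$ and the
class of a weight $(Q,\psi)$ have the same stabiliser in $A\times\cH_0$.
Put $N=N_A(Q)_\psi$, so that $A_\theta/G\cong N/N_G(Q)$. Let $\cP$ and
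$\cP'$ be projective representations of $A_\theta$ and $N$ associated with
$\theta$ and $\psi$. We call $(\cP,\cP')$ a \emph{block pair} if the factor
sets agree and, for every $G$-class $X\subseteq A_\theta$, the scalars
$\cP(X^+)$ and $\cP'((X\cap N)^+)$ agree. Here $X^+$ is the sum of the
elements of $X$. This includes the agreement of scalars on $C_A(G)$.

If $a\in A\times\cH_0$ fixes $(Q,\psi)$, then $\cP^a\sim\mu_a\cP$ and
$\cP'^a\sim\mu'_a\cP'$ for functions $\mu_a,\mu'_a$ on $A_\theta/G$. Write
$\theta\succeq_{\cH_0}(Q,\psi)$ if some block pair has $\mu_a=\mu'_a$ for
all such $a$. For $\cH_0=\cH$ this is the block isomorphism of
$\cH$-triples of \cite[Section~2]{FFZ}.

Let $G$ be the universal $\ell'$-covering group of a simple group $S$. We
say that $S$ satisfies the \emph{inductive condition relative to $\cH_0$}
if, whenever $G\lhd A$, there is an $A\times\cH_0$-equivariant bijection
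$\Omega:\IBr(G)\to\Alp(G)$ with $\theta\succeq_{\cH_0}\Omega(\theta)$ for
all $\theta$. The iBNAW condition is the case $\cH_0=\cH$. By the Butterfly
Theorem \cite[Section~2]{FFZ}, it is enough to treat one group $A$ that
induces all automorphisms of $G$.

\begin{lemma}\label{lem:clifford}
Let $G\lhd\widehat G$ be finite groups.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\widehat G/G$ is an $\ell$-group, then $\IBr(\widehat G)$ and
$\Alp(\widehat G)$ are naturally the sets of $\widehat G$-orbits on
$\IBr(G)$ and $\Alp(G)$, compatibly with every $\widehat G$-stable central
idempotent of $kG$. The orbit corresponding to $(Q,\psi)$ has a point with
stabiliser $QG$. If $Q\leq G$, then $\psi$ is induced from a weight
character of $N_G(Q)$ representing such a point.
\item Let $C=\widehat G/G$ be a cyclic $\ell'$-group with character group
$C^\vee$. Consider a $C$-orbit on $\IBr(G)$ or $\Alp(G)$ with point
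stabiliser $C_1$. The Brauer characters or weight classes of $\widehat G$
above it form a transitive $C^\vee$-set with point stabiliser $C_1^\perp$.
This set maps $C^\vee$-equivariantly onto the set of blocks of $\widehat G$
covering the block of a member of the orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
For Brauer characters, (a) is Green's theorem \cite[Theorem~8.11]{Na}. For
a weight $(Q,\psi)$ of $\widehat G$, put $Q_0=Q\cap G$. Then $\psi$ lies in
a block of $N_{\widehat G}(Q)/Q_0$ with defect group $Q/Q_0$. Its Brauer
correspondent in $N_{\widehat G}(Q_0)/Q_0$ covers an orbit of characters of
defect zero of $N_G(Q_0)/Q_0$. Brauer's first main theorem gives (a); this
is the covering relation of \cite[Section~2]{BS}. In (b), the weights of
$\widehat G$ are the pairs $(Q,\chi)$ with $\chi$ above a weight character
of $N_G(Q)$, and the assertions are Clifford theory for a cyclic quotient.
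\end{proof}

Part~(b) of the next lemma is close to results of Koshitani and Sp\"ath
\cite{KS}.

\begin{lemma}\label{lem:criteria}
Let $G\lhd A$. Suppose that $\theta$ and the class of $(Q,\psi)$ belong to
the same block of $G$ and have the same stabiliser in $A\times\cH_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $A/G=P\times C$, with $P$ an $\ell$-group and $C$ a cyclic
$\ell'$-group, and let $\widehat G$ be the preimage of $C_\theta$. Suppose
that $\theta$ and $\psi$ have extensions $\widehat\theta$ to $\widehat G$
and $\widehat\psi$ to $N_{\widehat G}(Q)$ that are fixed by the stabiliser
of $(Q,\psi)$ in $A\times\cH_0$, and that $(Q,\widehat\psi)$ belongs to the
block of $\widehat\theta$. Then $\theta\succeq_{\cH_0}(Q,\psi)$.
\item If $A/G$ is abelian and the factor sets $\alpha$ of $\theta$ and
$\psi$ have the same commutator form $\alpha(x,y)/\alpha(y,x)$, then there
is a block pair.
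\item If there is a block pair and $|\cH_0|$ is prime to $|A:G|_{\ell'}$,
then $\theta\succeq_{\cH_0}(Q,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Green's theorem, $\widehat\theta$ and $\widehat\psi$ extend uniquely
to $A_\theta$ and $N$. Representations affording these extensions have
trivial factor sets and $\mu_a=\mu'_a=1$. Let $x\in A_\theta$ and
$J=\langle G,x\rangle$. The block $e$ of
$\widehat\theta|_{J\cap\widehat G}$ is central in $k\widehat G$, so
$\Br_Q(e)$ acts as the identity on $\widehat\psi$. Since
$|J:J\cap\widehat G|$ is a power of $\ell$, the idempotent $e$ is also a
block of $J$. Hence the block of our representation of $N_J(Q)$ induces to
the block of our representation of $J$. This gives the equality of scalars
on the class of $x$.

(b) Choose $\cP$ and $\cP'$ with the same factor set $\alpha$. For
$x\in A_\theta/G$, let $Z_x$ be the span of the $G$-class sums in the coset
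$x$. For $z\in Z_x$, let $\omega(z)$ and $\omega'(z)$ be the two scalars to
be compared. The second is $\cP'(\Br_Q(z))$. Thus
$\omega(z)\omega(z')=\alpha(x,y)\omega(zz')$ for $z\in Z_x$ and
$z'\in Z_y$, and likewise for $\omega'$. Apply
Lemma~\ref{lem:clifford}(b) and part~(a) to the preimage of
$\langle x\rangle$, with $\cH_0=1$. This gives $\nu(x)\in k^\times$ with
$\omega'=\nu(x)\omega$ on $Z_x$. The cosets with $\omega(Z_x)\neq0$ form a
subgroup, on which $\nu$ is a homomorphism. Extend this homomorphism to
$A_\theta/G$ and divide $\cP'$ by it.

(c) Fix $\cP$. The similarity classes of the $\cP'$ that form a block pair
with $\cP$ are permuted transitively by the group of linear Brauer
characters of $A_\theta/G$ that are trivial on all $x$ with
$\omega(Z_x)\neq0$. The stabiliser of $(Q,\psi)$ acts on these classes by
$\cP'\mapsto\mu_a^{-1}\cP'^a$. For $a\in N$, both $\mu_a$ and $\mu'_a$ are
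given by the same expression in the factor set, so $N$ acts trivially. The
action therefore factors through a subgroup of $\cH_0$. By Glauberman's
fixed point lemma it has a fixed point, as required.
\end{proof}

\section{Fixed points on Brauer characters and weights}

In this section we prove the following result. Its proof does not use the
classification of finite simple groups.

\begin{theorem}\label{thm:fixed}
Let $G\lhd A$ be finite groups, let $P$ be an $\ell$-subgroup of $A/G$, and
let $\lambda\in(A/G)\times\cH$ normalise $P$. Let $e$ be a sum of blocks of
$G$ that is stable under $P$ and $\lambda$. Then $\langle P,\lambda\rangle$
has the same number of fixed points on $\IBr(G,e)$ as on $\Alp(G,e)$.
\end{theorem}

\subsection{Covers of annuli}

For an algebraically closed field $\kappa$ of characteristic $\ell$, let
$\sC=\sC(\kappa)$ be the completion of an algebraic closure of
$W(\kappa)[1/\ell]$. We normalise $|\ell|=\ell^{-1}$, take logarithms to
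base $\ell$, and work with Berkovich spaces. The \emph{height} of a point
of $\PP^1$ is $\log|t|$, and $\An[r,s]$ is the annulus of points with
height in $[r,s]$. Lengths and distances are differences of heights. The
boundary heights of closed discs and annuli will be rational.

Fix an integer $d$, and let $J$ be a group of order dividing $d$. A
\emph{$J$-cover} of a connected domain is a finite map from a smooth curve
with a $J$-action, which is a $J$-torsor outside a discrete set of branch
points. Its \emph{monodromy group} is the stabiliser of a geometric
connected component. We fix a compatible system of roots of unity, so that
each branch point has an \emph{inertia class} in $J$. We use the following
two results.
\begin{enumerate}
\item[(G)] (Garuti \cite{Ga}.) An \'etale $J$-cover of the unit circle over
$\sC$ extends to a branched $J$-cover of the closed unit disc. (Such a
cover descends to a finite extension of $W(\kappa)[1/\ell]$, where
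\cite{Ga} applies.) Hence a $J$-cover of a closed annulus that is \'etale
over the boundary circles extends to a $J$-cover of $\PP^1$.
\item[(L)] (L\"utkebohmert \cite[Theorems~2.1 and~2.2]{Lu}.) There is an
integer $c_0=c_0(\ell,d)\geq1$ with the following property over any
complete algebraically closed extension of $\mathbb Q_\ell$. An \'etale
$J$-cover of a disc splits over the concentric disc whose radius is smaller
by the factor $\ell^{c_0}$. An \'etale $J$-cover of $\An[r,s]$ is a
disjoint union of Kummer covers over $\An[r+c_0,s-c_0]$.
\end{enumerate}

The next two lemmas are proved in Appendix~\ref{app:proofs}. The first says
that moving a branch point does not change a cover far away from it.

\begin{lemma}\label{lem:move}
There is an integer $c=c(\ell,d)$ with the following property. Let
$B\subset\PP^1(\sC)$ be finite, let $U$ be a connected open subset of
$\PP^1\setminus B$, and let $x,x'\in U(\sC)$. There is a bijection between
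the isomorphism classes of $J$-covers of $\PP^1$ branched within
$B\cup\{x\}$ and those branched within $B\cup\{x'\}$. It preserves inertia
classes and orders of automorphism groups. It also preserves the
isomorphism class of the restriction to any disc $\{\log|t|\leq s\}$ or
$\{\log|t|\geq s\}$ at distance greater than $c$ from $U$.
\end{lemma}

\begin{lemma}\label{lem:window}
There is $w=w(\ell,d)>0$ with the following property. Let
$\sC_0=\sC(\kappa_0)$, let $F$ be the completion of $\sC_0(u)$ for the
Gauss norm, and let $F_1/F$ be finite of degree prime to $\ell$. Let $Y$ be
a $J$-cover of $\An[r_0,2]$ over $F_1$, where $r_0\leq-2$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the ramification index at $t=u$ is divisible by $\ell$, and all other
branch points lie in $\sC_0$;
\item over the circle of height $r_0$, the cover $Y$ is the base change of
a cover defined over $\sC_0$.
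\end{enumerate}
Then $[-1,0]$ contains an interval of length $w$ such that, for all $r<s$
in its interior, the monodromy group of $Y$ over $\An[r,s]$ has a
nontrivial normal $\ell$-subgroup.
\end{lemma}

\subsection{Periodic covers}\label{subsec:periodic}

Fix integers $a,n\geq1$ and a rational number $0<\varepsilon\leq1$. Let
$\kappa$ be an algebraic closure of $\F_\ell(y_0,\dots,y_{n-1})$, where the
$y_i$ are indeterminates. Let $\tau$ be the $\ell^a$th power map of
$\kappa$, and define $y_i$ for all $i\in\Z$ by $y_{i+n}=\tau(y_i)$. Any $n$
consecutive $y_i$ form a transcendence basis. Hence $\kappa$ has an
automorphism $\rho$ over $\overline\F_\ell$ with $\rho(y_i)=y_{i+1}$ for
$0\leq i<n$. It commutes with $\tau$, so this formula holds for all $i$.

We embed $\sC=\sC(\kappa)$ in the algebraically closed field of $\ell$-adic
Mal'cev--Neumann series $\sum_{r\in\mathbb Q}[c_r]\ell^r$ with
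$c_r\in\kappa$ \cite{Po}. Acting on coefficients, $\tau$ and $\rho$ become
commuting isometries of $\sC$ that fix $\varpi=\ell^{-\varepsilon}$. The
series with coefficients in $\overline\F_\ell$ include all roots of unity.
Thus $\rho$ fixes all roots of unity, and there is an integer $\nu$,
independent of $n$ and $\varepsilon$, with $\tau(\zeta)^\nu=\zeta$ whenever
$\zeta^d=1$. We have $\nu\ell^a\equiv1$ modulo $d_{\ell'}$. Put
\[
 x_i=\varpi^i[y_i],\qquad \Phi(t)=\varpi^n\tau(t),\qquad
 \Psi(t)=\varpi\rho(t).
\]
The point $x_i$ has height $i\varepsilon$. The maps $\Phi$ and $\Psi$ are
commuting semilinear automorphisms of $\mathbb G_m$, with
$\Phi(x_i)=x_{i+n}$ and $\Psi(x_i)=x_{i+1}$.

Let $\gamma\in\Aut(J)$. For a $J$-cover $Y$, let $\Phi_*Y$ be its transport
along $\Phi$, with the $J$-action twisted by $\gamma$. This changes inertia
classes by the map $\Theta:g\mapsto\gamma(g^\nu)$. The induced linear map
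$\Theta$ of $Z(\K J)$ permutes the primitive idempotents, so it is an
algebra automorphism. Fix a $\Theta$-invariant element
$z=\sum_gz(g)g\in Z(\cO J)$.

A \emph{periodic cover} is a $J$-cover $Y$ of $\mathbb G_m$, branched only
at the $x_i$, together with an isomorphism $\iota:\Phi_*Y\to Y$. Its
\emph{value} $z(Y)$ is the product of the values of $z$ on the inertia
classes at any $n$ consecutive points $x_i$. Summing over isomorphism
classes, put
\[
 m(J,\gamma)=\sum_{(Y,\iota)}\frac{z(Y)}{|\Aut(Y,\iota)|}.
\]
Each denominator divides $|J|$. Let $m^0(J,\gamma)$ be the part of this sum
over the covers whose monodromy group has no nontrivial normal
$\ell$-subgroup.

To compute these sums, we choose disjoint closed annuli $S_1,\dots,S_h$,
$S_{h+1}=\Phi(S_1)$ of increasing heights, with no $x_i$ on their boundary
circles. We call them \emph{seams}. The $j$th \emph{segment} is the
smallest annulus containing $S_j$ and $S_{j+1}$. Given covers $M$ of $S_j$
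and $M'$ of $S_{j+1}$, a \emph{filling} is a cover of the segment, branched
only at the $x_i$, together with isomorphisms to $M$ and $M'$ over the two
seams. Its value is defined using the points $x_i$ of the segment outside
$S_{j+1}$. A cover has no nontrivial automorphism that is the identity over
a seam. Thus $\Aut(M')$ acts freely on the isomorphism classes of fillings.
Let $t_j(M,M')$ be the sum of the values of its orbits. Gluing gives
\begin{equation}\label{eq:seams}
 m(J,\gamma)=\sum_{M_1,\dots,M_h}\ \prod_{j=1}^ht_j(M_j,M_{j+1}),
 \qquad M_{h+1}=\Phi_*M_1,
\end{equation}
where $M_j$ runs through the isomorphism classes of covers of $S_j$.

By (G), we may extend $M$ to the disc about $0$ ending with $S_j$, and $M'$
to the disc about $\infty$ beginning with $S_{j+1}$. Fillings then
correspond to $J$-covers of $\PP^1$ with a prescribed finite branch set,
together with isomorphisms to the chosen extensions over these two discs.
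In particular, there are finitely many fillings for given $M$ and $M'$.

\begin{proposition}\label{prop:trace}
If $n\varepsilon$ is sufficiently large in terms of $\ell$ and $d$, then
there are finitely many isomorphism classes of periodic covers, and
\[
 m(J,\gamma)=\Tr\bigl(\Theta^{-1}z^n\mid Z(\K J)\bigr).
\]
\end{proposition}

\begin{proof}
Use one seam $S_1$ of length at most $1$. Let $U$ be the open annulus of
points of the segment at distance greater than $c+1$ from both seams. We
may assume that $U$ contains a closed annulus $U_0$ of length $2c_0+1$. One
at a time, move the points $x_i\in U_0$ to new positions in
$U\setminus U_0$, and extend the new configuration $\Phi$-periodically. By
Lemma~\ref{lem:move} and the description of fillings above, the number of
fillings for given $M$, $M'$ and given inertia classes does not change. By
\eqref{eq:seams}, neither does $m(J,\gamma)$.

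For the new configuration, use instead a seam of length $1$ in the middle
of $U_0$. By (L), only unions of Kummer covers occur over it. These are the
covers $M_g$, indexed by the classes of elements $g\in J$, that extend to
the inner disc with inertia $g$ at $0$ and no other branch point. We have
$\Aut(M_g)\cong C_J(g)$ and $\Phi_*M_g\cong M_{\Theta(g)}$. Fillings now
correspond to covers of $\PP^1$ branched at $0$, $\infty$ and $n$ further
points. By Riemann's existence theorem, $t_1(M_g,M_{\Theta(g)})$ is the sum
of $z(u_1)\cdots z(u_n)$ over the tuples for which $gu_1\cdots u_n$ is
conjugate to $\Theta(g)$. If $X$ is the class of $g$, this is the
coefficient of $\Theta(X)^+$ in $X^+z^n$, because $|\Theta(X)|=|X|$.
Summing over $X$ gives the trace.

The argument applies first with $z(g)=1$ for all $g$, when all terms are
nonnegative. This proves finiteness, and justifies the argument for general
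$z$.
\end{proof}

\begin{proposition}\label{prop:divisible}
Suppose that $z$ is supported on $\ell$-singular elements. Put
$n_0=|k^\times|$ and let $h\geq1$. There is $\varepsilon$, depending only
on $\ell,d,n_0,h$, such that $m^0(J,\gamma)\in\ell^hd^{-1}\cO$ for
$n=n_0\ell^s$ and all sufficiently large $s$.
\end{proposition}

\begin{proof}
Put $n_1=n_0\ell^h$ and $L=(d+1)n_1$, and choose $\varepsilon$ with
$(L+2)\varepsilon\leq w$. For $i\in\Z$ and $1\leq j\leq L$, put
\[
 W(i,j)=\An\bigl[(i-\tfrac12)\varepsilon,(i+j-\tfrac12)\varepsilon\bigr].
\]
The \emph{pattern} of a periodic cover is the family of isomorphism types
of its monodromy groups over these annuli. It is $n$-periodic in $i$. Let
$m^0(\pi)$ be the contribution to $m^0(J,\gamma)$ of the covers with
pattern $\pi$.

Transport along $\Psi$ permutes the periodic covers. It preserves values
and monodromy groups, and it shifts patterns by one step. Thus
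$m^0(\pi)\in d^{-1}\cO$ is constant on each orbit of $\Z/n\Z$ on patterns.
If $\pi$ is not $n_1$-periodic, the length of its orbit is divisible by
$\ell^{h+1}$. It therefore suffices to prove that $m^0(\pi)\in\ell^h\cO$
when $\pi$ is $n_1$-periodic.

Let $Y$ have such a pattern, and fix $i$. The orders of the monodromy
groups over $W(i,jn_1)$, for $1\leq j\leq d+1$, are nondecreasing and at
most $d$. So they agree for some consecutive values $j$ and $j+1$. Let
$i'\equiv i$ modulo $n_1$. By periodicity, every component of $Y$ over
$W(i',(j+1)n_1)$ remains connected over $W(i',jn_1)$ and over
$W(i'+n_1,jn_1)$. Gluing along these overlaps shows that every component of
$Y$ remains connected over $W(i,jn_1)$. Hence the monodromy group of $Y$
equals that over $W(i,L)$. We may therefore assume that the groups
prescribed by $\pi$ on all $W(i,L)$ have no nontrivial normal
$\ell$-subgroup. Then every cover with pattern $\pi$ contributes to
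$m^0(\pi)$.

For large $s$, we can choose seams $S_1,\dots,S_h$ of length at least
$L\varepsilon$ such that each segment contains a point $x_i$ at distance
greater than $c+2$ from both of its seams. Each $W(i,j)$ lies in a
$\Phi$-translate of a segment. So $m^0(\pi)$ is given by \eqref{eq:seams},
with $t_j$ replaced by the sum $t_j^\pi$ over the fillings that conform to
$\pi$. We will show that $t_j^\pi(M,M')\in\ell\cO$ whenever $M$ and $M'$
are restrictions of a periodic cover.

Let $x_i$ be the chosen point of the $j$th segment. Let
$\kappa_0\subset\kappa$ be the algebraic closure of the field generated by
the $y_{i'}$ with $i'\not\equiv i$ modulo $n$. Put $\sC_0=\sC(\kappa_0)$
and $u=[y_i]$, and let $F\subset\sC$ be the completion of $\sC_0(u)$. By
(G), the cover $M$ extends to a cover of $\PP^1$ whose branch points within
distance $c+1$ of $S_j$ are among the $x_{i'}$ with $i'\not\equiv i$. These
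points lie in $\sC_0$. By Lemma~\ref{lem:move}, we can move each of the
other branch points to $\PP^1(\sC_0)$ without changing $M$. Thus $M$
extends to a cover of $\PP^1$ defined over $\sC_0$. The same holds for
$M'$.

The fillings are now restrictions of algebraic covers with branch points in
$\PP^1(F)$. So they, and all isomorphisms between the underlying covers,
are defined over a finite Galois extension $F'/F$. The group $\Gal(F'/F)$
permutes the $\Aut(M')$-orbits of fillings, preserving values and patterns.
Suppose that a Sylow $\ell$-subgroup, with fixed field $F_1$, fixes an
orbit that conforms to $\pi$ and has nonzero value. A cover together with
its isomorphism to $M$ has no nontrivial automorphism, so both descend to
$F_1$. The inertia class at $x_i$ is $\ell$-singular, since the value is
nonzero. After dividing $t$ by $\varpi^i$, we can apply
Lemma~\ref{lem:window}. By the choice of $\varepsilon$, the monodromy group
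over some $W(i',L)$ has a nontrivial normal $\ell$-subgroup. This
contradicts our assumption on $\pi$. Hence $t_j^\pi(M,M')\in\ell\cO$.
\end{proof}

\subsection{Chains of $\ell$-subgroups}

Let $G$ be a finite group and let $z\in Z(kG)$. For $J\leq G$, let $z_J$ be
the part of $z$ supported on $J$, and let $e_J$ be the unique idempotent
among the positive powers of $z_J$. If $Q\leq J$ is an $\ell$-subgroup,
then $z_{N_J(Q)}-\Br_Q(z_J)$ is nilpotent. Hence
\begin{equation}\label{eq:brauer}
 e_{N_J(Q)}=\Br_Q(e_J).
\end{equation}

Let a finite cyclic group $\langle\lambda\rangle$ act on $G$. Let $\cQ$ be
a set of nontrivial $\ell$-subgroups that is stable under
$G\rtimes\langle\lambda\rangle$ and closed under passing to
$\ell$-overgroups. We consider chains $\sigma=(P_1<\dots<P_m)$ in $\cQ$,
including the empty chain, and put $|\sigma|=m$ and $P_0=1$.

For $Q\in\cQ$, there is a standard involution on the chains normalised by
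$Q$ (compare \cite{KR}). Take $j$ maximal with $Q\not\leq P_j$. Delete
$QP_j$ from the chain if it is present, and insert it otherwise. This
involution changes the parity of $|\sigma|$ and commutes with every
automorphism that fixes $Q$.

Suppose that $J\mapsto\mathcal F(J)$ assigns vector spaces to the subgroups
of $G$, equivariantly for $G\rtimes\langle\lambda\rangle$, with $J$ acting
trivially on $\mathcal F(J)$. We call $\mathcal F$ \emph{local} if there
are equivariant isomorphisms
\[
 \mathcal F(J)\cong\bigoplus_Q\mathcal F_0(N_J(Q),Q),
\]
for some equivariant assignment $\mathcal F_0$, where $Q$ runs through the
$J$-classes of members of $\cQ$ contained in $J$.

\begin{lemma}\label{lem:local}
If $\mathcal F$ is local, then
$\bigoplus_{|\sigma|\text{ even}}\mathcal F(G_\sigma)$ and
$\bigoplus_{|\sigma|\text{ odd}}\mathcal F(G_\sigma)$ are isomorphic
$\langle\lambda\rangle$-modules, where the sums run over $G$-orbits of
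chains.
\end{lemma}

\begin{proof}
Both sides are sums of the spaces $\mathcal F_0(N_G(Q)_\sigma,Q)$ over
$G$-orbits of pairs $(\sigma,Q)$ with $Q\leq G_\sigma$. The involution
attached to $Q$ preserves $N_G(Q)_\sigma$ and matches the summands.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

\begin{proof}
\emph{The case $P=1$.} We use induction on $d=|G|$. Passing to
$G/O_\ell(G)$ and to the image of $e$ changes neither set, so we may assume
that $O_\ell(G)=1$. We may also assume that $e$ is a single
$\lambda$-stable block of positive defect. Let $\gamma$ be the automorphism
of $G$ induced by a representative of $\lambda$. For a suitable $a\geq1$,
the action of $\lambda$ on Brauer characters and weights is transport along
the map $\Theta:g\mapsto\gamma(g^\nu)$ of Section~\ref{subsec:periodic}. We
replace $\lambda$ by the pair $(\gamma,\nu)$.

Let $T$ be the sum of all $\ell$-elements of $G$, including $1$. Lifting
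$e$ to $\cO G$, put $z=e(1-T)$. This element is $\Theta$-invariant, and it
is supported on $\ell$-singular elements by Brauer's second main theorem.
If $D$ is a defect group of $e$, then $\Br_D(T)$ is a sum of cosets of
$Z(D)\neq1$ and is therefore nilpotent. So the idempotents $e_J$ defined by
the reduction of $z$ satisfy $e_G=e$. No $e_J$ contains a block of defect
zero, since characters of defect zero vanish on $\ell$-singular elements.

Let $\cQ$ consist of all nontrivial $\ell$-subgroups. For each
$\gamma$-stable $G$-orbit of chains, choose a representative $\sigma$ and
an automorphism $\gamma_\sigma\in\operatorname{Inn}(G)\gamma$ fixing it.
Write $\Theta_\sigma$ for the associated map on $G_\sigma$, and use the
element $z_{G_\sigma}$ to define values.

A periodic cover for $(G_\sigma,\gamma_\sigma)$ is the same as a periodic
cover $(Y,\iota)$ for $(G,\gamma)$ together with an $\iota$-invariant
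section of $Y/G_\sigma$. This correspondence preserves values and monodromy
groups. Fix $(Y,\iota)$, with monodromy group $J$. The isomorphism $\iota$
determines an element $y\in\operatorname{Inn}(G)\gamma$ normalising $J$.
The invariant sections, for all $\sigma$ together, correspond to the chains
fixed by both $J$ and $y$. If $O_\ell(J)\neq1$, the involution attached to
$O_\ell(J)$ shows that the alternating number of these chains is zero.
Therefore
\[
 \sum_\sigma(-1)^{|\sigma|}m(G_\sigma,\gamma_\sigma)
 =\sum_\sigma(-1)^{|\sigma|}m^0(G_\sigma,\gamma_\sigma).
\]
We apply Proposition~\ref{prop:trace} on the left and
Proposition~\ref{prop:divisible} on the right. As $s\to\infty$, the power
$z_J^{n_0\ell^s}$ converges to the lift of $e_J$. Since $h$ is arbitrary,
we obtain
\begin{equation}\label{eq:alternating}
 \sum_\sigma(-1)^{|\sigma|}
 \Tr\bigl(\Theta_\sigma^{-1}\mid Z(\K G_\sigma)e_{G_\sigma}\bigr)=0.
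\end{equation}

By Brauer's second main theorem, $Z(\K J)e_J$ decomposes according to the
class of the subgroup $Q$ generated by the $\ell$-part of an element. The
summand for $Q=1$ is the permutation module on $\IBr(J,e_J)$. By the same
theorem and \eqref{eq:brauer}, the summand for $Q\neq1$ is isomorphic to
the corresponding summand for $N_J(Q)$. Thus the summands with $Q\neq1$
form a local assignment, and Lemma~\ref{lem:local} removes them from
\eqref{eq:alternating}. So the alternating sum of the numbers of fixed
points on the sets $\IBr(G_\sigma,e_{G_\sigma})$ is zero.

The permutation module on $\Alp(J,e_J)$ is local by \eqref{eq:brauer},
since no weight with $Q=1$ occurs. So the corresponding alternating sum for
weights is also zero. For nonempty $\sigma$ we have $G_\sigma<G$, and the
terms of the two sums agree by induction. Hence the terms for the empty
chain agree.

\smallskip
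\emph{The case $P\neq1$.} Let $\widehat G$ be the preimage of $P$. Again
regard $\lambda$ as an automorphism combined with a power map. We apply the
preceding subsection to $\widehat G$, with $z=e$ and with $\cQ$ the set of
$\ell$-subgroups $Q$ such that $QG=\widehat G$. For $JG=\widehat G$, put
\[
 \mathcal F_1(J)=k[\IBr(J\cap G,e_J)^P],\qquad
 \mathcal F_2(J)=k[\Alp(J\cap G,e_J)^P],
\]
and let both spaces be zero for all other $J$. By
Lemma~\ref{lem:clifford}(a), $\mathcal F_2(J)$ is the permutation module on
the classes in $\Alp(J,e_J)$ with subgroup in $\cQ$. So $\mathcal F_2$ is
local.

To see that $\mathcal F_1$ is local, we use Brauer's lower defect groups
(see \cite{Ol}). Let $R$ be the $k$-span of the $\ell$-regular class sums
of $J\cap G$. The Brauer character table is invertible modulo $\ell$, so
$e_JR\cong k[\IBr(J\cap G,e_J)]$ equivariantly. Taking Brauer quotients at
$P$ gives $\mathcal F_1(J)\cong e_JR(P)$. The space $R(P)$ has as basis the
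$P$-stable classes, which are the $\ell$-regular classes of $J$ with defect
groups in $\cQ$. Multiplication by $e_J$ is triangular for the grading of
$R(P)$ by the order of the defect group. Its image is therefore
equivariantly isomorphic to the image of its diagonal part. This diagonal
part preserves the span of the classes with a given defect group $Q$. The
map $\Br_Q$ identifies that span with the corresponding span for $N_J(Q)$,
and carries $e_J$ to $e_{N_J(Q)}$. Hence $\mathcal F_1$ is local.

Isomorphic permutation modules over $k$ lift to isomorphic lattices, so
$\lambda$ has equally many fixed points on their bases.
Lemma~\ref{lem:local} thus shows that the alternating sums of fixed point
numbers vanish for both $\mathcal F_1$ and $\mathcal F_2$. If $\sigma$ is
nonempty, then $J=\widehat G_\sigma$ has the normal $\ell$-subgroup
$P_1\in\cQ$. In this case $\mathcal F_1(J)=k[\IBr(J,e_J)]$ and
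$\mathcal F_2(J)=k[\Alp(J,e_J)]$, and the two terms agree by the first
case. Hence the terms for the empty chain agree.
\end{proof}

\section{Symplectic and orthogonal groups at the prime $2$}

Throughout this section, $\ell=2$ and $q$ is odd. Let $V$ be a
nondegenerate symplectic or orthogonal space over $\F_q$. In the symplectic
case put $I(V)=G(V)=\Sp(V)$. In the orthogonal case put $I(V)=\SO(V)$, and
let $G(V)$ be the kernel of the spinor norm on $I(V)$. Let $A(V)$ be the
group of semilinear similitudes of $V$.

\begin{theorem}\label{thm:classical}
Suppose that $S=G(V)/Z(G(V))$ is nonabelian simple. In the orthogonal case,
suppose also that $\dim V\geq7$ and that $V$ is not of plus type and
dimension $8$. Then $S$ satisfies the iBNAW condition at $2$.
\end{theorem}

\subsection{An equivariant bijection}

\begin{lemma}\label{lem:oddtrivial}
Let $G\lhd A$ and let $b$ be a $2$-block of $G$. If all elements of odd
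order in $A_b$ act trivially on $\IBr(G,b)$, then $\IBr(G,b)$ and
$\Alp(G,b)$ are isomorphic $(A\times\cH)_b$-sets.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fixed}, these elements also act trivially on
$\Alp(G,b)$. Let $\Delta\leq((A/G)\times\cH)_b$, put
$\Delta_0=\Delta\cap(A/G)$, and let $P$ be a Sylow $2$-subgroup of
$\Delta_0$. By the Frattini argument, some $\lambda\in N_\Delta(P)$
generates the cyclic group $\Delta/\Delta_0$. Then $\Delta$ and
$\langle P,\lambda\rangle$ have the same fixed points on both sets, and
Theorem~\ref{thm:fixed} applies.
\end{proof}

\begin{proposition}\label{prop:bijection}
For $V$ as in Theorem~\ref{thm:classical}, there is a block-preserving
$A(V)\times\cH$-equivariant bijection $\IBr(G(V))\to\Alp(G(V))$.
\end{proposition}

\begin{proof}
Write $I=I(V)$ and $G=G(V)$. We first recall the description of the
$2$-blocks of $I$. They are labelled by the classes of semisimple elements
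$s$ of odd order in the dual group. The centraliser of $s$ is a Levi
subgroup. Let $\mathbf L$ be a Levi subgroup dual to it, with group of
rational points $L\leq I$, and let $\widehat s$ be the linear character of
$L$ defined by $s$. Let $b_L$ be the principal block of $L$ tensored with
$\widehat s$. Lusztig induction gives a Morita equivalence between $b_L$
and the block $b$ labelled by $s$; see \cite{BR} and
\cite[Theorem~21.14]{CE}. The resulting bijection of Brauer characters is
independent of the parabolic subgroup \cite[Theorem~7.2]{BDR}. It therefore
commutes with semilinear similitudes and with $\cH$.

The same description holds for spin groups, so $G$ and $I$ have the same
block idempotents. The pair $(\mathbf L,\widehat s)$ is determined by $b$
up to $I$-conjugacy, and $I=G\cdot L$. Hence $(A(V)\times\cH)_b=G\Lambda$,
where $\Lambda$ is the stabiliser of this pair. It suffices to show that
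$\IBr(G,b)\cong\Alp(G,b)$ as $\Lambda$-sets.

There is an orthogonal decomposition $V=V_0\perp V_1\perp\dots\perp V_t$
such that
\[
 L=I(V_0)\times L_1\times\dots\times L_t.
\]
Here $\widehat s$ is trivial on $I(V_0)$. Each $L_i\leq I(V_i)$ is a
general linear or unitary group, belonging to one orbit of eigenvalues of
$s$, other than $1$, under inversion and the $q$th power map. The group
$\Lambda$ fixes $V_0$ and permutes the other summands. Put
\[
 M=\prod_{i=0}^tI(V_i),\qquad M'=M\cap G,\qquad M^0=\prod_{i=0}^tG(V_i).
\]
Let $b_M=b_0\otimes\dots\otimes b_t$ be the block of $M$ corresponding to
$b_L$. We claim that, as $\Lambda$-sets,
\begin{equation}\label{eq:toM}
 \IBr(G,b)\cong\IBr(M',b_M),\qquad \Alp(G,b)\cong\Alp(M',b_M).
\end{equation}
For the first isomorphism, Lusztig induction identifies both sides with
$\IBr(L\cap G,b_L)$. In the orthogonal case we perform it in the spin
group, where the kernel of the map to $G$ acts trivially on simple modules.

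For weights, let $Z\leq Z(L)$ be generated by the involutions $-1_{V_i}$
with $i\geq1$, and put $M^+=C_I(Z)$. Then $M^+/M$ is a $2$-group. Let $b^+$
be the block of $M^+$ covering $b_M$. By
\cite[Theorems~4.14 and~7.7]{BDR}, a Sylow $2$-subgroup $D$ of $L$ is a
defect group of $b$, and for a suitable maximal $b$-Brauer pair $(D,e_D)$
the fusion system is that of $L$ and $(Z,b^+)\leq(D,e_D)$. In particular,
$Z$ is central in this fusion system, so $b^+$ has the same fusion system.
Every centric Brauer pair $(Q,e_Q)\leq(D,e_D)$ satisfies $Z\leq Q$ and
$N_I(Q,e_Q)\leq M^+$. The weights of $b$, and those of $b^+$, are obtained
by induction from the characters of defect zero of the groups
$N_I(Q,e_Q)/Q$ that lie over $e_Q$. Hence induction gives a bijection
$\Alp(M^+,b^+)\to\Alp(I,b)$.

In the symplectic case $M^+=M$. In the orthogonal case, the label of $b_i$
has no eigenvalue $\pm1$ for $i\geq1$, so reflections of $V_i$ do not
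stabilise $b_i$. Thus $M^+/M$ acts freely on the orbit of $b_M$. By
Lemma~\ref{lem:clifford}(a), induction gives in both cases a bijection
\[
 \Alp(M,b_M)\longrightarrow\Alp(I,b)
\]
that preserves the subgroup $Q$ of a weight.

If $G\neq I$, we lift this bijection using Lemma~\ref{lem:clifford}(a). If
$Q\not\leq G$, the two weights each cover a single weight class, of $M'$
and of $G$ respectively, and we match these. If $Q\leq G$, each covers a
regular orbit of $M/M'\cong I/G$, and induction from $N_{M'}(Q)$ to
$N_G(Q)$ matches the two orbits. All these maps commute with $\Lambda$.
This proves \eqref{eq:toM}.

Next we verify the hypothesis of Lemma~\ref{lem:oddtrivial} for
$G(V_i)\lhd A(V_i)$ and $b_i$. At most two Brauer characters of $G(V_i)$
lie below one of $I(V_i)$, so we may work with $\IBr(I(V_i),b_i)$.

Let $i\geq1$. The unipotent characters of $L_i$ form a basic set for its
principal block \cite[Theorem~5.1]{GH}, and they are fixed by diagonal,
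field and graph automorphisms. By the Morita equivalence above, the whole of
$A(V_i)_{b_i}$ acts trivially on $\IBr(I(V_i),b_i)$.

Now let $i=0$, so that $b_0$ is the principal block. Let $\F_{q_0}$ be the
smallest subfield over which $\F_q$ has odd degree. Then $V_0$ is defined
over $\F_{q_0}$; let $\phi$ be the corresponding field automorphism. Modulo
$I(V_0)$ and scalars, every element of odd order in $A(V_0)$ is conjugate
to a power of $\phi$. The centraliser of $\phi$ in $I(V_0)$ has odd index,
by the order formulas. So $\phi$ centralises a Sylow $2$-subgroup, and it
fixes all characters of the principal block by Alperin's theorem on
isomorphic blocks \cite{Al76}.

Lemma~\ref{lem:oddtrivial} gives $(A(V_i)\times\cH)_{b_i}$-equivariant
bijections $\IBr(G(V_i),b_i)\to\Alp(G(V_i),b_i)$. Choose one for each
$\Lambda$-orbit of indices, and transport it to the other indices in the
orbit. Brauer characters and weights of a direct product are products of
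those of the factors. We thus obtain an $M\Lambda$-equivariant bijection
$\IBr(M^0,b_M)\to\Alp(M^0,b_M)$. As $M'/M^0$ is a $2$-group, passing to
$M'$-orbits gives $\IBr(M',b_M)\cong\Alp(M',b_M)$ by
Lemma~\ref{lem:clifford}(a). Together with \eqref{eq:toM}, this proves the
proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}

The canonical extensions below are a variant of the real extensions of
Navarro and Tiep \cite{NT}.

\begin{proof}
If $S$ is $\PSL_2(9)$ or $\Omega_7(3)$, then $\Out(S)$ is a $2$-group and
Theorem~\ref{thm:lgroup} applies; its proof in Section~\ref{sec:small} is
independent of this section. Otherwise $S$ is its own universal
$2'$-covering group. The group $A=\Aut(S)$ is induced by $A(V)$, and
$A/S=P\times C$ with $P$ a $2$-group and $C$ cyclic of odd order
\cite[Theorem~2.5.12]{GLS}. Since $Z(G(V))$ is a $2$-group,
Proposition~\ref{prop:bijection} gives a block-preserving
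$A\times\cH$-equivariant bijection $\Omega:\IBr(S)\to\Alp(S)$.

Fix $\theta\in\IBr(S,b)$ and a representative $(Q,\psi)$ of
$\Omega(\theta)$. Put $C_0=C_\theta$, and let $\widehat S\lhd A$ be its
preimage. Call a Brauer character or block of $S$ or $\widehat S$
\emph{symmetric} if it is $P$-conjugate to its dual.

By Wonenburger's theorem \cite{Wo}, each element of $G(V)$ is inverted by
an isometry in the orthogonal case, and by a similitude of multiplier $-1$
in the symplectic case. Together with $G(V)$, all such maps generate a
group in which $G(V)$ has $2$-power index. All Brauer characters of that
group are therefore real. Hence every irreducible Brauer character of $S$
is symmetric.

Let $X$ be the set of irreducible Brauer characters of $\widehat S$ above a
given member of $\IBr(S,b)$, or the set of blocks of $\widehat S$ covering
$b$. Then $X$ is a transitive set for the group $C_0^\vee$ of odd order.
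The stabiliser of $X$ in $P$ commutes with $C_0^\vee$, so it acts trivially
on $X$. Duality followed by a suitable element of $P$ preserves $X$ and
inverts $C_0^\vee$, so it has exactly one fixed point. Thus $X$ has a
unique symmetric member. Let $\widehat b$ be the symmetric block covering
$b$. It contains the symmetric character above each member of $\IBr(S,b)$,
and in particular the symmetric extension $\widehat\theta$ of $\theta$.

Let $\Delta$ be the stabiliser of $\theta$ in $(A/S)\times\cH$. It fixes
$\widehat\theta$ and $\widehat b$, by uniqueness. Write
$\Delta=\langle P_\theta\times C_0,\lambda\rangle$, and let $E$ be the
stabiliser of $\widehat b$ in $C_0^\vee$.

Consider a $\lambda$-stable $C_0$-orbit on $\IBr(S,b)$ or $\Alp(S,b)$, with
point stabiliser $C_1$. By Lemma~\ref{lem:clifford}(b), the objects above
it that belong to $\widehat b$ form a transitive $E$-set with point
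stabiliser $C_1^\perp$. The number of them fixed by $\lambda$ is therefore
either $0$ or $|(E/C_1^\perp)^\lambda|$. For Brauer characters it is never
$0$, because the symmetric character is fixed. The bijection $\Omega$
matches the orbits and their stabilisers, and Theorem~\ref{thm:fixed} for
$(\widehat S,\widehat b)$ shows that the totals agree. Hence the number is
never $0$ for weights either.

In particular, $\psi$ has an extension $\widehat\psi$ such that the class
of $(Q,\widehat\psi)$ belongs to $\widehat b$ and is fixed by $\lambda$. As
before, $P_\theta$ acts trivially on the transitive $C_0^\vee$-set of
classes above $(Q,\psi)$. So $\widehat\psi$ is fixed by the stabiliser of
$(Q,\psi)$ in $A\times\cH$. Lemma~\ref{lem:criteria}(a) gives
$\theta\succeq_{\cH}(Q,\psi)$.
\end{proof}

\section{Sporadic groups and odd primes}\label{sec:small}

In this section, $G$ is the universal $\ell'$-covering group of the simple
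group $S$. Recall that $\Out(G)\cong\Out(S)$.

\subsection{Proof of Theorem~\ref{thm:lgroup}}

\begin{proof}
Take $A=G\rtimes T$, where $T$ is a Sylow $\ell$-subgroup of $\Aut(G)$.
Every subgroup of $(A/G)\times\cH$ has the form $\langle P,\lambda\rangle$
of Theorem~\ref{thm:fixed}. Applying that theorem to the subgroups of each
block stabiliser gives a block-preserving $A\times\cH$-equivariant
bijection $\IBr(G)\to\Alp(G)$. Now use Lemma~\ref{lem:criteria}(a) with
$C=1$.
\end{proof}

\subsection{Odd primes}

Let $\ell$ be odd, and let $\cH_0\leq\cH$ have order prime to
$|\Out(S)|_{\ell'}$.

\begin{proposition}\label{prop:cyclic}
If $\Out(S)$ is cyclic, then $S$ satisfies the inductive condition relative
to $\cH_0$.
\end{proposition}

\begin{proof}
Choose $\gamma\in\Aut(G)$ that generates $\Out(G)$ and whose order has the
same prime divisors as $|\Out(G)|$. Put $A=G\rtimes\langle\gamma\rangle$.
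The abelian group $(A/G)\times\cH_0$ is cyclic modulo the Sylow
$\ell$-subgroup of $A/G$. So Theorem~\ref{thm:fixed} applies to all its
subgroups and gives a block-preserving equivariant bijection. Commutator
forms on cyclic groups are trivial, so Lemma~\ref{lem:criteria}(b) and~(c)
complete the proof.
\end{proof}

\begin{proposition}\label{prop:square}
Let $S$ be of type $\mathsf B$ or $\mathsf C$ over $\F_q$, where $q=p^f$ is
odd and $f$ is even. If $\ell\neq p$ divides $|S|$, then $S$ satisfies the
inductive condition relative to $\cH_0$.
\end{proposition}

\begin{proof}
The group $\cH_0$ has odd order. If $S=\PSL_2(9)$, then $\ell=5$ and $G$
has exponent $120$. So $\cH_0$ acts trivially on Brauer characters and
weights, and the assertion follows from \cite[Theorem~1.1]{Z} and
Lemma~\ref{lem:criteria}(c).

Otherwise $G=\mathbf G^F$, with $\mathbf G$ simply connected and $F=F_p^f$.
Put
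\[
 \widehat G=\{g\in\mathbf G:F(g)g^{-1}\in Z(\mathbf G)\},\qquad
 A=\widehat G\rtimes\langle F_p\rangle,
\]
where $F_p$ has order $2f$ on $\widehat G$. Then $A$ induces $\Aut(G)$, and
$A/G=\langle\delta\rangle\times\langle F_p\rangle$ with
$\langle\delta\rangle=\widehat G/G$ of order $2$. The Brauer $A(\infty)$
condition \cite[Theorem~1.3]{FW} says here that, for
$\phi\in\langle F_p\rangle$, an irreducible Brauer character fixed by
$\delta\phi$ is fixed by both $\delta$ and $\phi$. By the equivariant
bijection of \cite[Theorem~1.1]{Z}, the same holds for weight classes.

Let $b$ be a block of $G$, and let $\Delta=\Delta_2\times R$ be a subgroup
of $((A/G)\times\cH_0)_b$, with $\Delta_2$ a $2$-group and $R$ of odd
order. The group $R$ is cyclic modulo an $\ell$-subgroup of $A/G$. If
$\Delta_2$ is cyclic, then Theorem~\ref{thm:fixed} applies to $\Delta$.
Otherwise $\Delta_2=\langle\delta\rangle\times\langle\phi\rangle$ with
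$\phi\in\langle F_p\rangle$. In this case $\Delta$ has the same fixed
points as $\langle\delta\phi\rangle\times R$, to which the theorem applies.
Hence $\IBr(G,b)\cong\Alp(G,b)$ as $(A\times\cH_0)_b$-sets.

In the second case, the commutator form of a $\Delta$-fixed point takes the
value $\pm1$ at $(\delta,\phi)$. The value is $1$ exactly when $\phi$ fixes
the two extensions to $\widehat G$. We count the fixed points of
$\langle\phi\rangle\times R$ on $\IBr(\widehat G,b)$ and on
$\Alp(\widehat G,b)$, using Lemma~\ref{lem:clifford}(b). Each stable
$\delta$-orbit of length two contributes one fixed point. Each
$\Delta$-fixed point contributes two or none, according as its sign is $1$
or $-1$. The totals agree by Theorem~\ref{thm:fixed}, and the numbers of
stable orbits of length two agree by the preceding paragraph. So
$\IBr(G,b)$ and $\Alp(G,b)$ have equally many $\Delta$-fixed points of each
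sign.

By downward induction on $\Delta$, they have equally many points with
stabiliser exactly $\Delta$ and a given commutator form. These forms are
constant on orbits. There is thus an equivariant bijection that preserves
blocks and commutator forms. Apply Lemma~\ref{lem:criteria}(b) and~(c).
\end{proof}

\begin{remark}\label{rem:limit}
Suppose that $\ell$ is odd and that an automorphism and a Galois
automorphism generate a group $\Delta\cong C_2\times C_2$. The union of a
regular orbit and two fixed points has the same permutation character as
the union of the three transitive $\Delta$-sets of size two.
Theorem~\ref{thm:fixed} does not distinguish these $\Delta$-sets. This is
the reason for the restriction on $\cH_0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:reduction}}

\begin{proof}
Groups of Lie type in characteristic $\ell$ are covered by
\cite[Theorem~1.6]{FFZ}. Let $\ell=2$. The outer automorphism groups of the
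sporadic and alternating groups are $2$-groups, so Theorem~\ref{thm:lgroup}
applies to them. The remaining groups are treated in
Theorem~\ref{thm:classical}.

Let $\ell$ be odd. If $S$ is sporadic, or of type $\mathsf B$ or
$\mathsf C$ over a field of even or nonsquare order, then $\Out(S)$ is
cyclic and Proposition~\ref{prop:cyclic} applies. Here we regard
$\Sp_4(2)'$ as $\PSL_2(9)$. Proposition~\ref{prop:square} treats the
remaining groups. This proves Theorem~\ref{thm:main}.

By \cite[Theorem~1.4]{FFZ}, the conjecture in Corollary~\ref{cor:reduction}
holds for a finite group if all its nonabelian simple sections satisfy the
iBNAW condition. The corollary thus follows from Theorems~\ref{thm:main}
and~\ref{thm:lgroup}.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:move} and~\ref{lem:window}}
\label{app:proofs}

We first state the results we need from \cite{KX}. Let $F_1$ be a finite
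tamely ramified extension of the Gauss completion of a rational function
field in $u$, over a complete algebraically closed extension of
$\mathbb Q_\ell$. The derivation $\partial=d/du$ satisfies
$|\partial^n/n!|\leq1$ for all $n$. This property passes to finite tamely
ramified extensions \cite[Section~1.4]{KX}. Extend $\partial$ to annuli
over $F_1$ by $\partial t=0$.

Let $\cB$ be a locally free module of rank at most $d$ on such an annulus,
with a $\partial$-connection $\nabla$. Let $\cB_r$ be its fibre at the
Gauss point of height $r$, with a norm $|\cdot|_r$. The \emph{growth} of
$v\in\cB_r$ is
\[
 g_r(v)=\max\Bigl(0,\ \limsup_{n\to\infty}
 \tfrac1n\log|\nabla^nv/n!|_r\Bigr).
\]
Let $f_1(r)\geq f_2(r)\geq\dots\geq0$ be the negative logarithms of the
subsidiary radii of $\cB_r$. Then $f_1(r)$ is the largest growth of an
element of $\cB_r$.
\begin{enumerate}
\item[(D1)] The partial sums $f_1+\dots+f_i$ are continuous, convex and
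piecewise affine, with slopes in $\frac1{d!}\Z$ \cite[Theorem~2.2.6]{KX}.
\item[(D2)] Suppose that $f_1+\dots+f_i$ is affine and $f_i>f_{i+1}$ on an
open interval. Over the corresponding open annulus, $\cB$ is then uniquely
the direct sum of a submodule accounting for $f_1,\dots,f_i$ and one
accounting for the remaining $f_j$ \cite[Theorem~2.3.5]{KX}.
\end{enumerate}
We apply this to the algebra $\cB$ of functions on a $J$-cover, with the
spectral norm. If $\partial x=0$ for each branch point $x$, then $\partial$
extends to a derivation $\nabla$ of $\cB$. This is seen from the expansions
in powers of $(t-x)^{1/e}$. Moreover
\begin{equation}\label{eq:bound}
 f_1(r)\leq c_0.
\end{equation}
Indeed, Taylor expansion in $u$ turns $\cB_r$ into an \'etale $J$-cover of
the generic open unit disc. By (L), it splits on the disc of radius
$\ell^{-c_0}$, and so has a basis of horizontal sections there.

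\begin{proof}[Proof of Lemma~\ref{lem:move}]
Put $c=c_0d!+2$. Isomorphism of covers is unaffected by extension of the
complete algebraically closed ground field. We may thus assume that this
field is spherically complete with value group $\mathbb R$. All points of
curves then have type $1$ or $2$.

By the theory of Hurwitz spaces, there is a finite \'etale cover of
$\PP^1\setminus B$ over which all the covers in question extend to families
with one moving branch point. At every point, the fibres of these families
represent each isomorphism class once. Inertia classes and orders of
automorphism groups are constant in each family. Let $S$ be a connected
component of the preimage of $U$. Choosing points of $S$ above $x$ and $x'$
defines the bijection.

Write $\Di_s=\{\log|t|\leq s\}$. By symmetry, it remains to show the
following. If $\mathcal Y$ is one of the families and $U$ is disjoint from
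$\Di_{s+c}$, then the fibres of $\mathcal Y$ at the rigid points of $S$ are
all isomorphic over $\Di_s$. We choose the origin of $\Di_s$ outside $B$.
Replacing $S$ by a connected finite \'etale cover, we may assume that
$\mathcal Y$ is split over $\{0\}\times S$.

First let $\mathbb B\subset S$ be a closed disc, with coordinate $u$ and
radius $1$. The branch locus in $\Di_{s+c}\times\mathbb B$ is independent
of $u$. So we can apply (D1) over the residue field of the Gauss point of
$\mathbb B$. The splitting over $\{0\}\times\mathbb B$ extends to a
neighbourhood, so $f_1(r)=0$ for $r\ll0$. If $f_1(s+1)>0$, then $f_1$ has
slope at least $1/d!$ on $[s+1,s+c]$, contrary to \eqref{eq:bound}. Hence
$f_1(s+1)=0$. By the maximum principle, the series
$\sum_n(-u)^n\nabla^nv/n!$ converges over $\Di_{s+1}\times\{|u|<1\}$ for
every function $v$ on the cover over $\Di_{s+1}\times\mathbb B$. These
series identify $\mathcal Y$ there with the constant family. Exhausting an
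open disc $\mathbb B\subset S$ by closed discs, we see that $\mathcal Y$ is
constant over $\Di_{s+1}\times\mathbb B$.

Now let $\eta\in S$ have type $2$. Choose an affinoid neighbourhood $S'$ of
$\eta$, and an open disc $\mathbb B\subset S'$ with boundary point $\eta$.
Let $Y_1$ be the fibre at a rigid point of $\mathbb B$. Let $\mathcal I$ be
the normalisation of the fibre product of $\mathcal Y$ and $Y_1\times S$
over $\Di_{s+1}\times S$, divided by the diagonal action of $J$. Its
sections are the isomorphisms between the two covers. As the branch locus
is constant, its formation commutes with passage to fibres, by Abhyankar's
lemma.

The identity of $Y_1$ extends to a section of $\mathcal I$ over
$\Di_{s+1}\times\mathbb B$, and to a compatible section over
$\{0\}\times S$. Let $v$ be a function on $\mathcal I$ over
$\Di_{s+1}\times S'$. Its formal expansion along the second section is
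$\sum_na_nt^n$, with $a_n\in\mathcal O(S')$. The first section shows that
$|a_n|\leq\|v\|\ell^{-n(s+1)}$ on $\mathbb B$, and by continuity also at
$\eta$. Hence $v\mapsto\sum_na_n(\eta)t^n$ is a section of $\mathcal I$
over $\Di_s\times\{\eta\}$. This section is cut out by an idempotent, which
lifts by Hensel's lemma to the product of $\Di_s$ with a neighbourhood of
$\eta$.

Thus every point of $S$ has a neighbourhood on which all rigid fibres are
isomorphic over $\Di_s$. Since $S$ is connected and its rigid points are
dense, the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $\cB$ be the algebra of functions on $Y$. By (i), the derivation
$\nabla$ has poles only above $t=u$. So (D1), (D2) and \eqref{eq:bound}
apply on $[r_0,0)$ and on $(0,2]$. By (ii), $f_1(r_0)=0$.

We first bound $f_1$ from below. Let $e$ be the ramification index at $u$.
Choose $v\in\cB$ that vanishes at all points above $u$ and is a uniformiser
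at one of them, say $y$. Put
\[
 v_n=(t-u)^n\nabla^nv/n!.
\]
Expansion in powers of $(t-u)^{1/e}$ shows that $v_n$ lies in $\cB$ and
vanishes above $u$, and that $v_n/v$ takes the value $(-1)^n\binom{1/e}{n}$
at $y$. Apply the maximum principle over the circle $|t|=1$ to
$v_n^e/(t-u)\in\cB$. As $\ell$ divides $e$, we get
\[
 \liminf_{n\to\infty}\tfrac1n\log|v_n|_0
 \geq\lim_{n\to\infty}\tfrac1n\log\left|\binom{1/e}{n}\right|
 \geq\beta,\qquad \beta=\frac{\ell}{\ell-1}.
\]
The function $r\mapsto\log|v_n|_r$ is convex. The upper limit of
$\frac1n\log|v_n|_r$ is at most $f_1(r)$ for $r<0$, and at most $1+c_0$ for
$r=1$. Convexity at the points $r<0<1$ gives
\[
 f_1(r)\geq\beta(1+|r|)-|r|(1+c_0)\geq\beta-c_0|r|.
\]
So $f_1$ is positive on $[-1/c_0,-1/(2c_0)]$. It is strictly increasing
there, since it is convex and $f_1(r_0)=0$.

The partial sums of the $f_i$ are convex on $[r_0,0)$, with values in
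$[0,dc_0]$. On $[-1/c_0,-1/(2c_0)]$ their slopes therefore have absolute
value at most $2dc_0^2$. By (D1), the number of their break points in this
interval is bounded in terms of $\ell$ and $d$. Hence all $f_i$ are affine
on a subinterval of some length $w=w(\ell,d)>0$. Let $r_1<r_2$ lie in its
interior.

Let $Y'$ be a connected component, over $F_1$, of the cover of
$\An[r_1,r_2]$. Let $J_1$ be its stabiliser and $\cB'$ its algebra of
functions. All components are isomorphic, so the largest growth on
$\cB'_r$ is $f_1(r)$. By (D2), there is a $J_1$-stable direct summand
$\cB''\neq\cB'$ such that
\[
 \cB''_r=\{v\in\cB'_r:g_r(v)<f_1(r)\}\qquad(r_1\leq r\leq r_2).
\]
By the Leibniz rule, $\cB''$ is a subalgebra. By Galois theory, its field
of fractions is the fixed field of a nontrivial normal subgroup $P$ of
$J_1$.

The algebra $\cB'_r$ is a product of complete fields. Its idempotents, and
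the elements of the maximal tamely ramified subextensions of its factors,
have growth $0$. They are therefore fixed by $P$. Thus $P$ lies in a wild
inertia group and is an $\ell$-group.

Finally, let $F_2$ be the algebraic closure of $F_1$ in $\cB'$. The kernel
$J_0$ of the action of $J_1$ on $F_2$ is the monodromy group over
$\An[r_1,r_2]$. Suppose that $P\cap J_0=1$. Then $\cB'_r$ is generated by
$\cB''_r$ and $F_2$ for all $r\in[r_1,r_2]$. So $f_1(r)$ is the largest
growth of an element of $F_2$, which is independent of $r$. This is
impossible, because $f_1$ is strictly increasing. Hence $P\cap J_0$ is a
nontrivial normal $\ell$-subgroup of $J_0$.
\end{proof}

\end{document}
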